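\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{A polynomial one-component regularity criterion and the size of the singular set for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a suitable weak solution of the 3-D Navier-Stokes equations which has size $M$ in a unit cylinder is bounded by $M^{N}$ in the interior, provided that $u_3$, or only $\p_3u_3$, is smaller than $M^{-N}$ in $L^1$. Here $N$ is an absolute constant, and smallness is required at one scale only. As an application, the singular set has parabolic Hausdorff dimension strictly less than one as soon as $\p_3u_3\in L^{s}_{t,x}$ for some $s>2$. We also show that if
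\[
u_3\in L^q_tL^p_x,\qquad \tfrac2q+\tfrac3p=1+\ep,\qquad p<\infty,
\]
then the singular set at each time has box dimension at most $C_p\sqrt\ep$. In particular, this dimension is zero if one component is bounded in $L^3$ or blows up at Leray's rate in $L^p$.
\end{abstract}

\section{Introduction}

This paper concerns the incompressible Navier-Stokes system in three dimensions,
\begin{equation}\label{NS}
\p_tu-\Delta u+u\cdot\na u+\na\pi=0,\qquad \dv u=0,
\end{equation}
for a velocity $u=(u_h,u_3)$, $u_h=(u_1,u_2)$, and a pressure $\pi$.

Global weak solutions of finite energy go back to Leray \cite{Leray}. For those which satisfy the local energy inequality, Caffarelli-Kohn-Nirenberg \cite{CKN} showed that the singular set is null for the one-dimensional parabolic Hausdorff measure. Logarithmic refinements are known, see Lei-Ren \cite{LR}. The underlying $\ep$-regularity criteria, like the later ones in \cite{GKT}, require the whole velocity or the whole vorticity to be small in a scaling invariant norm.

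Wang-Zhang \cite{WZ} showed that part of the velocity may be large. If
\begin{equation}\label{size}
\int_{Q_1}|u|^3+|\pi|^{3/2}\,dxdt\le M
\end{equation}
and $\int_{Q_1}|u_h|^3\le\ep(M)$, then the origin is regular. Kukavica-Rusin-Ziane \cite{KRZ} replaced $u_h$ by the single component $u_3$; see also Kang-Nguyen \cite{KN}. The proofs in \cite{WZ,KRZ} argue by compactness and give no lower bound for $\ep(M)$. Quantitative aspects of the problem were recently taken up by Yu \cite{Yu}. The dependence on $M$ matters, because near a singular point the rescaled size of the solution may tend to infinity. A criterion with an unknown threshold says essentially nothing there.

In the first part of the paper we show that the threshold is a power of $M$, and that one entry of the gradient is enough. Under \eqref{size},
\[
\min\Big\{\int_{Q_1}|u_3|,\ \int_{Q_1}|\p_3u_3|\Big\}\le M^{-N}
\quad\Longrightarrow\quad \|u\|_{L^\infty(Q_{1/2})}\le M^{N}
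\]
with an absolute constant $N$; see Theorem \ref{thm:main}. The difficulty is that the hypothesis carries no information below a certain scale, so that singularities could enter the cylinder through its lateral boundary. We first prove an a priori estimate for solutions which are already known to be bounded. It implies that every point where the solution is very large is preceded by another such point nearby. We use this fact at two different scales. At the small scale it produces a chain of points which crosses a fixed distance almost instantly, and such a chain dissipates a fixed amount of energy. At the large scale it produces so many chains, at different times, that the available energy is exceeded.

The polynomial threshold leads to a power improvement of the Caffarelli-Kohn-Nirenberg bound under a very weak hypothesis. Every weak solution has $\p_3u_3\in L^2_{t,x}$. We prove in Theorem \ref{thm:CKN} that
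\[
\p_3u_3\in L^{s}_{t,x}\ \text{ for some } s>2
\]
forces the singular set to have dimension less than one. For comparison, the scaling invariant exponent is $s=5/2$, and the regularity criterion of Cao-Titi \cite{CT} for this entry, with equal exponents in space and time, starts at $s=14/3$.

The second part concerns the number of singular points at a given time. This number is finite if $u\in L^\infty_tL^3_x$ (Neustupa \cite{Ne}, Seregin \cite{Se}; it is in fact zero \cite{ESS}), if $u\in L^\infty_tL^{3,\infty}_x$ (Choe-Wolf-Yang \cite{CWY}), or if
\begin{equation}\label{rate}
\|u(t)\|_{L^p}\le C(-t)^{\frac{3-p}{2p}},\qquad 3<p<\infty
\end{equation}
(Wang-Zhang \cite{WZ}). All these conditions involve the full velocity. For one component, regularity is known in critical Sobolev classes (Chemin-Zhang \cite{CZ}), in $L^q_tL^p_x$ with $\frac2q+\frac3p<1$ (Chae-Wolf \cite{CW}), and in $L^{q,1}_tL^p_x$ with $\frac2q+\frac3p=1$ (Wang-Wu-Zhang \cite{WWZ}). We work on the supercritical side of this line. If $u_3\in L^q_tL^p_x$ with $\frac2q+\frac3p=1+\ep$, then at each time the singular set is covered by $O(r^{-C_p\sqrt\ep})$ balls of radius $r$; see Theorem \ref{thm:number}. So the singular set at each time has dimension zero when \eqref{rate}, or the $L^\infty_tL^3_x$ bound, is imposed on $u_3$ alone. We do not prove that it is finite or empty. In particular, the Prodi-Serrin criterion for one component in the critical Lebesgue spaces remains open.

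Section 2 fixes the notation. Section 3 contains the regularity criterion, and Section 4 its local applications. In Section 5 we count singular points. Three auxiliary estimates are proved in the appendix.

\section{Definitions and notations}

\begin{Definition}
Let $\Omega\subset\R^3$ be open. A pair $(u,\pi)$ is a suitable weak solution in $\Omega\times(-T,0)$ if
\begin{enumerate}
\item $u\in L^\infty(-T,0;L^2(\Omega))\cap L^2(-T,0;H^1(\Omega))$ and $\pi\in L^{3/2}(\Omega\times(-T,0))$;
\item \eqref{NS} holds in the sense of distributions;
\item for every nonnegative $\phi\in C_c^\infty(\Omega\times(-T,0])$ and almost every $t$,
\[
\int|u(t)|^2\phi+2\int_{-T}^t\!\int|\na u|^2\phi\le\int_{-T}^t\!\int|u|^2(\p_t\phi+\Delta\phi)+(|u|^2+2\pi)\,u\cdot\na\phi .
\]
\end{enumerate}
\end{Definition}

When $\Omega=\R^3$, the pressure is $\pi=R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms.

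We write $x=(x_h,x_3)$, $z=(x,t)$ and $Q_r(z)=B_r(x)\times(t-r^2,t)$. The horizontal disc of radius $r$ about the origin is $B'_r$. A point $z\in\Omega\times(-T,0]$ is regular if $u\in L^\infty(Q_r(z))$ for some $r>0$, and $\Sigma$ is the set of the remaining points. Dimensions of space-time sets refer to the metric $|x-x'|+|t-t'|^{1/2}$. Suprema in time are essential suprema.

The following quantities are invariant under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, $\pi\mapsto\lambda^2\pi(\lambda x,\lambda^2t)$:
\begin{align*}
A(z,r)&=\sup_{t-r^2<s<t}r^{-1}\int_{B_r(x)}|u(s)|^2, &
E(z,r)&=r^{-1}\int_{Q_r(z)}|\na u|^2,\\
F(z,r)&=r^{-2}\int_{Q_r(z)}|u|^3+|\pi|^{3/2}, &
V(z,r)&=r^{-2}\int_{Q_r(z)}|u-(u)_{B_r(x)}|^3 .
\end{align*}
Here $(u)_{B}$ is the spatial average over $B$. Our smallness condition is expressed through
\[
K(z,r)=\inf_a\ r^{-4}\int_{Q_r(z)}|u_3-a|,
\]
where the infimum runs over functions $a$ which do not depend on the vertical variable. Taking $a=0$, or averaging $u_3$ over vertical chords, we see that
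\begin{equation}\label{K}
K(z,r)\le\min\Big\{r^{-4}\int_{Q_r(z)}|u_3|,\ 2r^{-3}\int_{Q_r(z)}|\p_3u_3|\Big\}.
\end{equation}
The center is omitted when it is the origin or is clear from the context. Unless stated otherwise, $C$ and $c$ are absolute constants. The local energy inequality gives
\begin{equation}\label{energy}
A(r/2)+E(r/2)\le C\big(1+F(r)\big).
\end{equation}

We use the $\ep$-regularity theorem in the following form.

\begin{Proposition}[{\cite{CKN}, \cite[Lemma 2.2]{ESS}}]\label{prop:eps}
There are absolute constants $\ep_0\in(0,1)$ and $L_k\ge1$ with the following property. If $(u,\pi)$ is a suitable weak solution in $Q_r(z)$ and $F(z,r)\le\ep_0$, then for all $k\ge0$ the function $\na^ku$ is continuous and $|\na^ku|\le L_kr^{-1-k}$ in $Q_{r/2}(z)$.
\end{Proposition}

We also use two standard decay inequalities, proved in Lemma \ref{lem:decay}. For an absolute constant $\theta\in(0,1/16]$,
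\begin{align}
F(\theta r)&\le\theta^{1/2}F(r)+CV(r/2),\label{decay1}\\
F(\theta r)&\le\tfrac12F(r)+C\big(E(r)^{3/4}+E(r)^3\big).\label{decay2}
\end{align}

\section{Interior regularity criterion with a polynomial threshold}

Our main result is the following.

\begin{Theorem}\label{thm:main}
There is an absolute constant $N_0$ with the following property. Let $(u,\pi)$ be a suitable weak solution of \eqref{NS} in $Q_1$, and let $M\ge2$. If
\[
F(1)\le M\qquad\text{and}\qquad K(1)\le M^{-N_0},
\]
then $|u|\le M^{N_0}$ almost everywhere in $Q_{1/2}$.
\end{Theorem}

\begin{Remark}
By \eqref{K}, it suffices that $u_3$ or $\p_3u_3$ be small in $L^1(Q_1)$. By rotation, the vertical direction may be replaced by any other. The constant $N_0$ is computable, and we make no attempt to optimize it.
\end{Remark}

We need two lemmas. The first says that regularity persists for a polynomially short time. It is a form of the local-in-space smoothing of Jia-\v Sver\'ak \cite{JS}, and the proof is close in spirit to that of Kang-Miura-Tsai \cite{KMT}.

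\begin{Lemma}\label{lem:persist}
There is $c_0\in(0,1)$ with the following property. Let $(u,\pi)$ be a suitable weak solution in $Q_1$, let $M\ge1$ and $\tau=c_0M^{-8}$. If
\[
F(1)\le M,\qquad \int_{-1}^{-\tau}\|u(t)\|_{L^\infty(B_1)}^3\,dt\le M,
\]
then $F(r)\le\ep_0$ for some $r\in[\sqrt\tau,1]$.
\end{Lemma}

\begin{proof}
We split the integral of $|u|^3$ over $Q_{r/2}$ at time $-\tau$. For later times we use
\[
\|u\|_{L^3(B_{r/2})}^3\le C\|u\|_{L^2(B_{r/2})}^{3/2}\big(\|\na u\|_{L^2(B_{r/2})}+r^{-1}\|u\|_{L^2(B_{r/2})}\big)^{3/2},
\]
H\"older's inequality in time, and \eqref{energy}. Then \eqref{decay1} gives, for $r\le1$,
\begin{equation}\label{rec}
F(\theta r)\le\theta^{1/2}F(r)+CMr+C(\tau/r^2)^{1/4}\big(1+F(r)\big)^{3/2}.
\end{equation}
We claim that, for suitable absolute constants $C_1\ge1$ and $\kappa\in(0,1)$,
\begin{equation}\label{ind}
F(r)\le C_1Mr^{1/4}+\ep_0/2\qquad\text{whenever } r=\theta^k\ge\sqrt\tau/\kappa .
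\end{equation}
This holds for $k=0$. Suppose that it holds at $r$. Since $\theta^{1/4}\le1/2$, the first two terms on the right of \eqref{rec} are at most $C_1M(\theta r)^{1/4}+\ep_0/8$ if $C_1$ is large. The last term is at most
\[
C\kappa^{1/2}+C(C_1M)^{3/2}\tau^{1/4}r^{-1/8}\le C\kappa^{1/2}+CC_1^{3/2}c_0^{3/16}.
\]
This is less than $\ep_0/4$ if we take first $\kappa$ and then $c_0\le\kappa^2$ small. So \eqref{ind} holds. The smallest radius in \eqref{ind} satisfies $r<\sqrt\tau/(\kappa\theta)$. For this radius $C_1Mr^{1/4}\le C_1c_0^{1/8}(\kappa\theta)^{-1/4}\le\ep_0/2$, after a further decrease of $c_0$.
\end{proof}

The second lemma is the a priori estimate. Its conclusion does not depend on the assumed bound $\Lambda$.

\begin{Lemma}\label{lem:apriori}
Let $(u,\pi)$ be a suitable weak solution in $Q_1$, and let $\Lambda\ge M\ge2$. Suppose that
\[
F(1)\le M,\qquad \|u\|_{L^\infty(Q_1)}\le\Lambda,\qquad K(1)\le\Lambda^{-816}.
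\]
Then, with $r_*=1/128$,
\[
\int_{-r_*^2}^0\|u(t)\|^3_{L^\infty(B_{r_*})}\,dt\le CM^{11}.
\]
\end{Lemma}

\begin{proof}
Recall that $A(1/2)+E(1/2)\le CM$ by \eqref{energy}.

\emph{Step 1. Smallness of $\p_3u_3$.}
We apply Lemma \ref{lem:persist}, with $C\Lambda^3$ in place of $M$, in the cylinders $Q_{1/2}(z)$, $z\in Q_{1/2}$. By Proposition \ref{prop:eps}, $u$ is smooth in $x$ and
\[
|\na^ku|\le CH\quad\text{in }Q_{1/2}\quad(0\le k\le3),\qquad H:=\Lambda^{48}.
\]
Set $e(t)=\|\p_3u_3(t)\|_{W^{1,\infty}(B_{1/4})}$. We compare $\p_3u_3=\p_3(u_3-a)$ with its mollification at scale $\mu=H^{-3}$ and obtain
\[
e(t)\le C\mu^{-5}\|(u_3-a)(t)\|_{L^1(B_{1/2})}+C\mu H .
\]
As $K(1)\le H^{-17}$ and $e\le CH$, it follows that
\begin{equation}\label{e}
\int_{-1/4}^0e\,dt\le CH^{-2},\qquad \int_{-1/4}^0e^3\,dt\le C .
\end{equation}

\emph{Step 2. The vertical velocity.}
Fix a nonnegative $\eta\in C_c^\infty(-\frac18,\frac18)$ with integral one. For $x_h\in B'_{1/8}$ put
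\[
W=\int u_3\,\eta\,dx_3,\qquad \bar u_h=\int u_h\,\eta\,dx_3,\qquad \Pi=\int\pi\,\eta'\,dx_3 .
\]
On $B'_{1/8}\times(-\frac18,\frac18)\subset B_{1/5}$ we have
\begin{equation}\label{close}
|u_3-W|+|\na(u_3-W)|\le Ce(t).
\end{equation}
Integrating the third component of \eqref{NS} against $\eta$ therefore gives
\[
\p_tW+\bar u_h\cdot\na_hW-\Delta_hW=\Pi+g_1,\qquad |g_1|\le CHe(t).
\]
In two dimensions $W^{2,1}\subset L^\infty$. Hence, by Lemma \ref{lem:pressure},
\[
\int_{-1/4}^0\|\Pi\|_{L^\infty(B'_{1/8})}\,dt\le C\int_{-1/4}^0\|\pi\|_{W^{2,1}(B_{1/5})}\,dt\le CM .
\]
We regard $W$ as a function on $Q_{1/8}$. As it does not depend on $x_3$, the drift may be replaced by the divergence free field $b=(\bar u_h,-x_3\dv_h\bar u_h)$. Since $|\dv_h\bar u_h|\le e(t)$, we have $\|b\|_{L^3(Q_{1/8})}\le CM^{1/3}$. Lemma \ref{lem:moser} now yields
\begin{equation}\label{W}
|W|\le CM^{5/2}M^{1/3}+CM\le CM^3\qquad\text{in }Q_{1/16}.
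\end{equation}

\emph{Step 3. The vertical vorticity.}
Let $\omega=\na\times u$. By \eqref{close},
\[
\p_t\omega_3+u\cdot\na\omega_3-\Delta\omega_3=\omega\cdot\na u_3=\dv(W\omega)+g_2,\qquad |g_2|\le CHe(t).
\]
Let $0\le\zeta\le1$ be a cutoff which equals one on $Q_{1/32}$ and vanishes near the parabolic boundary of $Q_{1/16}$. Put
\[
f=\omega_3\zeta^3,\qquad Y=\sup_t\|f\|_{L^2}^2+\iint|\na f|^2<\infty .
\]
We multiply the equation by $\omega_3\zeta^6$. By \eqref{e}, the term with $g_2$ contributes at most $C$. Using \eqref{W}, we find
\[
Y\le CM^7+C\iint|u|\,|f|^{5/3}|\omega_3|^{1/3}
\le CM^7+C\|u\|_{L^3}\|f\|_{L^{10/3}}^{5/3}\|\omega_3\|_{L^2}^{1/3},
\]
with norms taken over $Q_{1/16}$. The last term is at most $CM^{1/2}Y^{5/6}$. Thus $Y\le CM^7$.

\emph{Step 4. The horizontal velocity.}
On each horizontal plane, $u_h$ has curl $\omega_3$ and divergence $-\p_3u_3$. The interior estimate for this two-dimensional elliptic system gives, for $|x_3|<1/64$ and $t>-r_*^2$,
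\[
\|u_h\|_{L^\infty(B'_{r_*})}\le C\big(\|f\|_{L^{12/5}(\R^2)}+e(t)+\|u_h\|_{L^2(B'_{1/64})}\big).
\]
Integration in $x_3$ and the Gagliardo-Nirenberg inequality give
\begin{align*}
\sup_{x_3}\|f\|_{L^{12/5}(\R^2)}^{12/5}&\le C\|f\|_{L^{14/5}(\R^3)}^{7/5}\|\na f\|_{L^2(\R^3)}\le C\|f\|_{L^2(\R^3)}^{4/5}\|\na f\|_{L^2(\R^3)}^{8/5},\\
\sup_{|x_3|<1/64}\|u_h\|^2_{L^2(B'_{1/64})}&\le C\|u\|_{L^2(B_{1/2})}\|u\|_{H^1(B_{1/2})}.
\end{align*}
Consequently $\int_{-r_*^2}^0\|u_h\|^3_{L^\infty(B_{r_*})}dt\le C(Y^{3/2}+1+M^{3/2})\le CM^{11}$. The bound for $u_3$ follows from \eqref{e}, \eqref{close} and \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda>0$ be a small number to be chosen in Step 4. We call a point $z\in B_{1/2}\times(-\frac14,0]$ \emph{good} if $F(z,r)\le\ep_0$ for some $r\in[\lambda,\frac12]$, and \emph{bad} otherwise. By Proposition \ref{prop:eps}, $|u|\le L_0/\lambda$ almost everywhere in any open set of good points. Put $P=B_{1/4}\times(-\frac1{16},0]$. By \eqref{energy},
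\begin{equation}\label{budget}
\int_{Q_{1/2}}|\na u|^2\le C_2M .
\end{equation}
Below, $N$ is an absolute constant, taken large enough for Steps 1 and 2. We assume that $K(1)\le\lambda^N$.

\medskip
\emph{Step 1. Every bad point has a predecessor.}
Let $0<d\le1/16$ and $\lambda\le(d/M)^N$. We claim that for each bad $z=(x,t)\in P$ there is a bad $(x',t')$ with
\begin{equation}\label{pred}
|x'-x|\le d,\qquad (d/M)^N\le t-t'\le2d^2 .
\end{equation}
Put $\tau=(d/M)^N\le d^2$ and $z^-=(x,t-\tau)$. If the claim fails, all points of $Q_d(z^-)$ are good. We rescale this cylinder to $Q_1$ and set $M_1=Md^{-2}$ and $\Lambda=L_0/\lambda$. The rescaled velocity is bounded by $\Lambda$. For $N$ large we also have
\[
F(z^-,d)\le M_1\le\Lambda,\qquad K(z^-,d)\le d^{-4}\lambda^N\le\lambda^{N-1}\le\Lambda^{-816}.
\]
So Lemma \ref{lem:apriori} applies. With $d'=r_*d$ and $M_2=CM_1^{11}$, we obtain
\[
d'\int_{t-d'^2}^{t-\tau}\|u(s)\|^3_{L^\infty(B_{d'}(x))}\,ds\le M_2,\qquad F(z,d')\le M_2 .
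\]
For $N$ large, $\tau\le c_0M_2^{-8}d'^2$. Lemma \ref{lem:persist}, applied in $Q_{d'}(z)$, then gives $F(z,r)\le\ep_0$ for some $r\in[\sqrt\tau,d']$. Since $\sqrt\tau\ge\lambda$, the point $z$ is good, a contradiction.

\medskip
\emph{Step 2. Dissipation near a bad point.}
Let $0<\rho\le1/16$, $d=(\rho/M)^N$ and $\lambda\le d$. We claim that for each bad $z\in P$,
\begin{equation}\label{cost}
E(z,r)>\ep_1\qquad\text{for some }r\in[d,\rho],
\end{equation}
where $\ep_1>0$ is a small absolute constant. Otherwise \eqref{decay2} gives
\[
F(z,\theta^k\rho)\le2^{-k}M\rho^{-2}+\ep_0/2\qquad\text{as long as }\theta^k\rho\ge d .
\]
For $N$ large, the first $k$ with $2^{-k}M\rho^{-2}\le\ep_0/2$ satisfies $\theta^k\rho\ge d$. Then $z$ would be good.

\medskip
\emph{Step 3. Each bad point costs a fixed amount of energy.}
Keep $\rho$ and $d=(\rho/M)^N$, and assume that $\lambda\le(d/M)^N$. Put
\[
\sigma=C_3M\rho,\qquad C_3=1+6C_2/\ep_1,
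\]
and assume that $\sigma\le1/64$. We claim that if $z=(x,t)$ is bad, $|x|\le1/16$ and $t\ge-1/64$, then
\begin{equation}\label{quantum}
\int_{t-2\sigma}^t\int_{B_{1/2}}|\na u|^2\ge\frac{\ep_1}{96}.
\end{equation}

Starting from $z_0=z$, we use \eqref{pred} repeatedly to obtain bad points $z_j=(x_j,t_j)$. We stop at the first index $m$ for which
\begin{equation}\label{stop}
|x_m-x|\ge1/16\qquad\text{or}\qquad t-t_m\ge\sigma .
\end{equation}
Such an index exists, because each step lowers the time by at least $(d/M)^N$. All of $z_0,\dots,z_m$ lie in $P$. Let $r_j\in[d,\rho]$ be given by \eqref{cost}. Since $3\rho^2\le\sigma$, the cylinders $Q_{r_j}(z_j)$ lie in $B_{1/2}\times(t-2\sigma,t)$.

Going through these cylinders in order of decreasing radius, we select a disjoint subfamily $\{Q_{r_i}(z_i)\}_{i\in I}$ such that every cylinder meets a selected one of at least the same radius. Thus for each $j$ there is $i\in I$ with $|x_j-x_i|\le2r_i$ and $|t_j-t_i|\le r_i^2$. By \eqref{pred} and $d\le r_i$, every number in $[0,|x_m-x|]$ is within $3r_i$ of $|x_i-x|$ for some $i\in I$. Likewise, every time in $[t_m,t]$ is within $3r_i^2$ of $t_i$ for some $i\in I$. Therefore
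\begin{equation}\label{length}
|x_m-x|\le6\sum_{i\in I}r_i,\qquad t-t_m\le6\rho\sum_{i\in I}r_i .
\end{equation}
On the other hand, \eqref{cost} and \eqref{budget} give
\begin{equation}\label{sum}
\ep_1\sum_{i\in I}r_i\le\int_{t-2\sigma}^t\int_{B_{1/2}}|\na u|^2\le C_2M .
\end{equation}
It follows that $t-t_m<\sigma$. So the first alternative in \eqref{stop} holds, and \eqref{length} and \eqref{sum} give \eqref{quantum}.

\medskip
\emph{Step 4. Conclusion.}
Let $n$ be the least integer greater than $96C_2M/\ep_1$. We choose the parameters in the following order:
\[
d_0=\frac1{16n},\qquad \sigma=\frac12\Big(\frac{d_0}M\Big)^N,\qquad \rho=\frac{\sigma}{C_3M},\qquad d=\Big(\frac\rho M\Big)^N,\qquad \lambda=\Big(\frac dM\Big)^N .
\]
They satisfy the requirements of the previous steps, and $\lambda\ge M^{-C}$.

Suppose that the origin is bad. We apply Step 1 with $d_0$ in place of $d$, $n-1$ times. This gives $n$ bad points with $|x|\le1/16$ and $t\ge-1/64$, whose times differ from one another by at least $2\sigma$. The corresponding time intervals in \eqref{quantum} are disjoint. Hence $\int_{Q_{1/2}}|\na u|^2\ge n\ep_1/96>C_2M$, which contradicts \eqref{budget}.

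So the origin is good, and $|u|\le L_0/\lambda$ in $Q_{\lambda/2}$. Finally, for $z\in Q_{1/2}$ we have $F(z,\frac12)\le4M$ and $K(z,\frac12)\le16K(1)$. Applying what we have proved in each $Q_{1/2}(z)$, we obtain the theorem with a sufficiently large $N_0$.
\end{proof}

\section{Applications of the regularity criterion}

By scaling, Theorem \ref{thm:main} says that at a singular point $z$,
\begin{equation}\label{lower}
K(z,r)>\max\{2,F(z,r)\}^{-N_0}
\end{equation}
for \emph{every} $r$ such that the solution is defined in $Q_r(z)$.

\subsection{A criterion at one point}

The trivial bound $F(r)\le r^{-2}F(1)$ already gives a criterion in which nothing is assumed about the other components. Indeed, \eqref{lower} and \eqref{K} imply the following.

\begin{Theorem}
Let $(u,\pi)$ be a suitable weak solution of \eqref{NS} in $Q_1$. If
\[
\liminf_{r\to0}r^{-2N_0-4}\int_{Q_r}|u_3|=0\qquad\text{or}\qquad
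\liminf_{r\to0}r^{-2N_0-3}\int_{Q_r}|\p_3u_3|=0,
\]
then the origin is a regular point.
\end{Theorem}

\subsection{Caffarelli-Kohn-Nirenberg's theorem}

\begin{Theorem}\label{thm:CKN}
Let $(u,\pi)$ be a suitable weak solution of \eqref{NS} in $Q_1$, and let $2<s\le5/2$. If
\[
\p_3u_3\in L^s(Q_1)\qquad\text{or}\qquad u_3\in L^{2s}(Q_1),
\]
then the parabolic Hausdorff dimension of $\Sigma$ is at most $1-c(s-2)$, where $c>0$ is an absolute constant.
\end{Theorem}

\begin{Remark}
For $s=2$ the hypothesis on $\p_3u_3$ holds for every suitable weak solution. Thus a solution whose singular set has dimension one cannot have any diagonal entry of $\na u$, in any orthonormal frame, in $L^s$ with $s>2$.
\end{Remark}

\begin{proof}
We use the following consequence of Vitali's lemma, as in \cite{CKN}. If $g\in L^1(Q_1)$ and $\alpha>0$, the set of points with $\limsup_{r\to0}r^{-\alpha}\int_{Q_r(z)}|g|>0$ has dimension at most $\alpha$.

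Put $\gamma=2(s-2)/(20N_0+1)$. The points with $\limsup_{r\to0}r^\gamma E(z,r)>0$ form a set of dimension at most $1-\gamma$. Let $z$ be a singular point outside this set. For all small $r$, \eqref{decay2} gives $F(z,\theta r)\le\frac12F(z,r)+Cr^{-3\gamma}$. By iteration, $F(z,r)\le r^{-4\gamma}$ for all small $r$. Then \eqref{lower} gives $K(z,r)\ge r^{4N_0\gamma}$. By \eqref{K} and H\"older's inequality,
\[
K(z,r)^s\le Cr^{2s-5}\int_{Q_r(z)}|\p_3u_3|^s,\qquad K(z,r)^{2s}\le Cr^{2s-5}\int_{Q_r(z)}|u_3|^{2s}.
\]
Since $2s\le5$, both integrals are at least $cr^{5-2s+20N_0\gamma}=cr^{1-\gamma}$. So these points also form a set of dimension at most $1-\gamma$.
\end{proof}

\section{The number of singular points}

In this section the solution is defined in the whole space, and
\begin{equation}\label{pq}
\frac2q+\frac3p=1+\ep,\qquad 0<\ep\le\frac12,\qquad p<\infty,\quad q\le\infty .
\end{equation}
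In particular $p\ge2$ and $q>4/3$. Constants $C$ may now depend on $p$, but not on $q$ or $\ep$.

\subsection{The energy in horizontal slabs}

To make full use of \eqref{lower}, we need to know that $F(z,r)$ grows slowly at every point. As in \cite{CW,WWZ}, we consider the energy in the slabs $S_r(h)=\{x:|x_3-h|<r\}$, whose flux contains the factor $u_3$. Put
\[
G(r,t_0)=\sup_{h\in\R}\frac1r\Big(\sup_{t_0-r^2<t<t_0}\int_{S_r(h)}|u|^2+\int_{t_0-r^2}^{t_0}\int_{S_r(h)}|\na u|^2\Big).
\]

\begin{Proposition}\label{prop:slab}
Let $(u,\pi)$ be a suitable weak solution in $\R^3\times(-4,0)$ with $u_3\in L^q(-4,0;L^p(\R^3))$, where \eqref{pq} holds. Then there is $r_0>0$ such that
\[
G(r,t_0)\le r^{-C\sqrt\ep}\qquad\text{for all }0<r<r_0,\quad -1\le t_0\le0 .
\]
\end{Proposition}

The scaled norm of $u_3$ is large here, so the flux cannot be absorbed directly. The next lemma supplies the missing information. It bounds local averages of $u$ at a small scale by the energy in a thick slab, with a coefficient that does not depend on the ratio of the scales. The use of a convex function of linear growth as a test function goes back to Seregin-\v Sver\'ak \cite{SS}. Let $\varphi_\mu$ be a standard mollifier supported in $B_\mu$.

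\begin{Lemma}\label{lem:virial}
Let $(u,\pi)$ be a suitable weak solution in $\R^3\times(-2,0)$ with
\begin{equation}\label{hyp}
G(1,0)\le G_0,\qquad G(1,-1)\le G_0,\qquad \|u_3\|_{L^q(-2,0;L^p)}\le B,
\end{equation}
where $B\ge2$. Then for $0<\mu\le1$ and almost every $t\in(-1,0)$,
\[
\mu^2\|u(t)*\varphi_\mu\|_{L^\infty}^2\le CG_0+C(B/\mu)^C .
\]
\end{Lemma}

\begin{proof}
We may assume that $G_0\ge1$, and it suffices to estimate the convolution at $x=0$. Since $|\na R_iR_j\varphi_\mu(x)|\le C(\mu+|x|)^{-4}$, the equation gives $|\p_t(u*\varphi_\mu)|\le C\mu^{-4}G_0$. So on the interval $(t-\tau,t)$, where $\tau=\mu^3G_0^{-1/2}$, the function $\mu\,u*\varphi_\mu$ varies by at most $CG_0^{1/2}$.

Choose $\chi\in C_c^\infty(t-\tau,t)$ with integral one, $0\le\chi\le C/\tau$ and $|\chi'|\le C/\tau^2$. We write $\langle\cdot\rangle$ for the time average with weight $\chi$. Then
\begin{equation}\label{avg}
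\mu^2|u*\varphi_\mu(0,t)|^2\le CG_0+C\Big\langle\mu^{-1}\int_{B_\mu}|u|^2\Big\rangle .
\end{equation}

Let $g(x_h)=(1+|x_h|^2)^{1/2}\psi(\mu x_h)$, where $\psi\in C_c^\infty(B'_2)$ equals one on $B'_1$. Then
\[
|\na_h^2g|\le C,\qquad \na_h^2g\ge\big(c\,\mathbf 1_{B'_1}-C\mu\big)\mathrm{Id}.
\]
Take a nonnegative $\eta\in C_c^\infty(-2,2)$ with integral one which is positive on $[-1,1]$. Define $\zeta\in C_c^\infty(-2,2)$ by $\zeta'(x_3)=\mu^{-1}\eta(x_3/\mu)-\eta(x_3)$. The field
\[
X=\big(\zeta'\,\na_hg,\ -\zeta\,\Delta_hg\big)
\]
is divergence free and compactly supported. Its $C^2$ norm and the volume of its support are at most $C\mu^{-C}$. Testing \eqref{NS} with $\chi X$ gives
\begin{equation}\label{virial}
\Big\langle\int u\otimes u:\na X\Big\rangle=-\int\chi'\int u\cdot X-\Big\langle\int u\cdot\Delta X\Big\rangle .
\end{equation}
Because $\dv_hu_h=-\p_3u_3$, the first integral on the right involves $u_3$ only:
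\[
\int u\cdot X=-\int u_3\,(\zeta''g+\zeta\Delta_hg).
\]
The only terms on the left of \eqref{virial} without a factor $u_3$ are
\[
\int\zeta'\,\na_h^2g(u_h,u_h)\ge c\mu^{-1}\int_{B_\mu}|u_h|^2-CG_0 .
\]
We estimate all remaining terms, and also $\mu^{-1}\int_{B_\mu}u_3^2\le\mu^{-1}\int_{B_\mu}|u_3||u|$, by H\"older's inequality. This gives
\begin{align*}
\Big\langle\mu^{-1}\int_{B_\mu}|u|^2\Big\rangle
&\le CG_0+C\mu^{-C}\big(B\tau^{-1-1/q}+B\tau^{-1/q}G_0^{1/2}+G_0^{1/2}\big)\\
&\le CG_0+CB\mu^{-C}G_0^{7/8},
\end{align*}
since $1/q\le3/4$. Young's inequality and \eqref{avg} finish the proof.
\end{proof}

\begin{Lemma}\label{lem:window}
Assume \eqref{hyp}. Let $r=2^{-m}$, where $1\le m\le B$ and $r^{-\ep}\le B$. Then
\[
G(r,0)\le B^C\big(G_0+r^{-C}\big).
\]
\end{Lemma}

\begin{proof}
Put $G_*=\max_{0\le j\le m}G(2^{-j},0)<\infty$ and
\[
J(\rho)=\sup_h\ \rho^{-2}\int_{-\rho^2}^0\int_{S_\rho(h)}|u_3|\big(|u|^2+|\pi|\big).
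\]
For $\rho=2^{-j}$, $1\le j\le m$, consider the one-dimensional backward heat kernel
\[
\Phi=(\rho^2-t)^{-1/2}\exp\Big(-\frac{(x_3-h)^2}{4(\rho^2-t)}\Big).
\]
We multiply it by a time cutoff which vanishes for $t\le-1$ and equals one for $t\ge-1/2$, and use the product in the local energy inequality. This is justified by a spatial cutoff whose radius tends to infinity. We have $\Phi\ge c/\rho$ on $S_\rho(h)\times(-\rho^2,0)$, and $|\p_3\Phi|\le C(\rho^2-t+|x_3-h|^2)^{-1}$. We split $S_1(h)\times(-1,0)$ into dyadic parabolic shells, and its complement in $\R^3\times(-1,0)$ into unit slabs. This gives
\begin{equation}\label{Gstar}
G_*\le CG_0+C\sum_{j=0}^mJ(2^{-j}).
\end{equation}

To estimate $J(\rho)$ for $\rho=2^{-j}$, $0\le j\le m$, let $v(x,t)=\rho u(\rho x,\rho^2t)$, and let $\varpi$ be its pressure. All time norms below are taken over $(-1,0)$. We have $\|v_3\|_{L^qL^p}\le B\rho^{-\ep}\le B^2$. For $0<\delta\le1$, Lemma \ref{lem:virial} with $\mu=\delta\rho$ gives
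\[
\|v*\varphi_\delta\|_{L^\infty}\le\Gamma/\delta,\qquad \Gamma^2:=CG_0+C\big(B/(\delta r)\big)^C .
\]
Let $w=v-v*\varphi_\delta$. On any unit slab, $\|w\|^2_{L^2L^2}\le C\delta^2G_*$. By Sobolev's inequality and \eqref{pq},
\[
\|w\|^2_{L^{2q'}L^{2p'}}\le C\|w\|_{L^\infty L^2}^{2/q}\|w\|_{L^2L^2}^{1-\ep}\|w\|_{L^2H^1}^{3/p}\le C\delta^{1/2}G_* .
\]
Interpolating $v*\varphi_\delta$ between $L^2$ and $L^\infty$, we deduce that
\[
Z:=\sup_h\|v\|^2_{L^{2q'}L^{2p'}(S_1(h))}\le C\delta^{1/2}G_*+C(\Gamma/\delta)^{2/p}G_*^{1/p'} .
\]
For the pressure, let $\ell\ge2$ and split $v\otimes v$ into its parts inside and outside $S_\ell(h)$. For the first part we use the Calder\'on-Zygmund inequality. For the second we use
\[
\big\||\cdot-y|^{-3}\big\|_{L^{p'}(S_1(h))}\le C|y_3-h|^{-1-2/p}\qquad(|y_3-h|\ge2).
\]
The result is $\|\varpi\|_{L^{q'}L^{p'}(S_1(h))}\le C\ell Z+C\ell^{-2/p}G_*$. Hence $J(\rho)\le CB^2(\ell Z+\ell^{-2/p}G_*)$.

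Since $m+1\le2B$, inequality \eqref{Gstar} becomes
\[
G_*\le CG_0+CB^3\big(\ell^{-2/p}+\ell\delta^{1/2}\big)G_*+CB^3\ell\,(\Gamma/\delta)^{2/p}G_*^{1/p'} .
\]
We choose first $\ell$ and then $1/\delta$ as large powers of $B$, with exponents depending only on $p$, so that the second term is at most $G_*/2$. Young's inequality then gives $G_*\le B^C(G_0+r^{-C})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slab}]
Let $n=\lceil\ep^{-1/2}\rceil$. For a large integer $m$ put
\[
\rho_k=2^{-mk}\quad(0\le k\le n),\qquad B=\rho_n^{-2\ep}.
\]
If $m$ is large enough, then $B\ge\max\{2,m,2^{m\ep}\}$, and $B\ge\rho_k^{-\ep}\|u_3\|_{L^qL^p}$ for all $k\le n$. Let $T_0=3$ and $T_{k+1}=T_k-\rho_k^2$, so that $T_k\ge1$. Put $\mathcal G_k=\sup_{-T_k\le t_0\le0}G(\rho_k,t_0)$. Then $\mathcal G_0$ is bounded by the energy norm of $u$. Lemma \ref{lem:window}, applied at scale $\rho_k$, gives $\mathcal G_{k+1}\le B^C(\mathcal G_k+2^{Cm})$. Therefore
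\[
\mathcal G_n\le B^{Cn}\big(\mathcal G_0+n2^{Cm}\big)=\rho_n^{-2Cn\ep}\big(\mathcal G_0+n\rho_n^{-C/n}\big).
\]
Both $n\ep$ and $1/n$ are at most $2\sqrt\ep$. Given a small $r$, we choose $m$ with $r\le\rho_n<2^nr$ and use $G(r,t_0)\le2^nG(\rho_n,t_0)$. Factors independent of $r$ are absorbed by increasing $C$ by one and taking $r_0$ small.
\end{proof}

\subsection{The number of singular points}

Let $\Sigma(t)=\{x:(x,t)\in\Sigma\}$, and let $\overline{\dim}_B$ denote the upper box dimension.

\begin{Theorem}\label{thm:number}
Let $(u,\pi)$ be a suitable weak solution of \eqref{NS} in $\R^3\times(-T,0)$ with $u_3\in L^q(-T,0;L^p(\R^3))$, where \eqref{pq} holds. Then
\[
\overline{\dim}_B\,\Sigma(t)\le C_p\sqrt\ep\qquad\text{for every }t\in(-T,0].
\]
If $q<\infty$, then also $\overline{\dim}_B\big(\Sigma\cap\{t\ge-T'\}\big)\le C_p\,q\sqrt\ep$ for every $T'<T$. The constant $C_p$ depends only on $p$.
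\end{Theorem}

\begin{proof}
By scaling, translation in time and a finite covering, we may assume that $T=4$ and consider only times in $[-1,0]$. Since $E(z,r)\le G(r,t)$, Proposition \ref{prop:slab} and iteration of \eqref{decay2} give
\[
F(z,r)\le r^{-C\sqrt\ep}
\]
for all small $r$, uniformly in $z\in\R^3\times[-1,0]$. If $z$ is singular, then \eqref{lower}, \eqref{K} and H\"older's inequality give
\[
r^{CN_0\sqrt\ep}\le r^{-4}\int_{Q_r(z)}|u_3|\le Cr^{-\ep}\|u_3\|_{L^q_tL^p_x(Q_r(z))} .
\]

Suppose that $\Sigma(t)$ contains $n$ points at mutual distances at least $2r$. We sum the first inequality over these points and apply H\"older's inequality on the union of the $n$ cylinders. This yields
\[
n\,r^{CN_0\sqrt\ep}\le Cn^{1-1/p}r^{-\ep}\|u_3\|_{L^qL^p}.
\]
Hence $n\le C\|u_3\|^p_{L^qL^p}\,r^{-p(\ep+CN_0\sqrt\ep)}$, which proves the first assertion.

If $q<\infty$, let $\kappa=\max\{p,q\}\le pq$. For disjoint cylinders $Q_r(z_i)$, Minkowski's inequality gives
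\[
\sum_i\|u_3\|^\kappa_{L^q_tL^p_x(Q_r(z_i))}\le\|u_3\|^\kappa_{L^qL^p}.
\]
So a disjoint family with singular centers has $O(r^{-\kappa(\ep+CN_0\sqrt\ep)})$ members. This proves the second assertion.
\end{proof}

\begin{Corollary}\label{cor:zero}
Let $(u,\pi)$ be a suitable weak solution of \eqref{NS} in $\R^3\times(-T,0)$.
\begin{enumerate}
\item If $u_3\in L^{q,\infty}(-T,0;L^p(\R^3))$ with $\frac2q+\frac3p=1$ and $3<p<\infty$, then $\Sigma\cap\{t\ge-T'\}$ has box dimension zero for every $T'<T$.
\item If $u_3\in L^\infty(-T,0;L^3(\R^3))$, then $\Sigma(t)$ has box dimension zero for every $t\in(-T,0]$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In both cases we keep $p$ fixed and lower the time exponent. Then \eqref{pq} holds with an arbitrarily small $\ep$.
\end{proof}

\begin{Remark}
The first case contains the Prodi-Serrin class for $u_3$ with $3<p<\infty$, and the bound $\|u_3(t)\|_{L^p}\le M(-t)^{\frac{3-p}{2p}}$ with any $M$. It is the hypothesis under which \cite{WZ} obtained finitely many singular points at each time, imposed here on one component only.
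\end{Remark}

\section{Appendix}

We begin with the decay inequalities. Estimates of this kind appear in \cite{CKN,GKT,WZ}.

\begin{Lemma}\label{lem:decay}
There is an absolute constant $\theta\in(0,1/16]$ such that \eqref{decay1} and \eqref{decay2} hold for every suitable weak solution in $Q_r$.
\end{Lemma}

\begin{proof}
Let $v=u-(u)_{B_{r/2}}$ and $\pi_1=R_iR_j(v_iv_j\mathbf 1_{B_{r/2}})$. Then $\|\pi_1\|_{L^{3/2}}^{3/2}\le C\int_{B_{r/2}}|v|^3$. In $B_{r/2}$, the function $u-v$ is constant and $\pi-\pi_1$ is harmonic. By the mean value property,
\[
\int_{B_{\theta r}}|u|^3+|\pi|^{3/2}\le C\theta^3\int_{B_{r/2}}\big(|u|^3+|\pi|^{3/2}\big)+C\int_{B_{r/2}}|v|^3 .
\]
Thus $F(\theta r)\le C\theta F(r)+C\theta^{-2}V(r/2)$. Fixing $\theta$ with $C\theta\le\theta^{1/2}$, we get \eqref{decay1}. By the Sobolev-Poincar\'e inequality and \eqref{energy},
\[
V(r/2)\le CA(r/2)^{3/4}E(r/2)^{3/4}\le C\big(1+F(r)\big)^{3/4}E(r)^{3/4}.
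\]
Now \eqref{decay2} follows from \eqref{decay1} and Young's inequality.
\end{proof}

The next lemma is a local form of the pressure estimate of Coifman-Lions-Meyer-Semmes.

\begin{Lemma}\label{lem:pressure}
Let $u\in H^1(B_{1/2})$ be divergence free, and let $\pi\in L^1(B_{1/2})$ satisfy $-\Delta\pi=\p_iu_j\p_ju_i$. Then
\[
\|\pi\|_{W^{2,1}(B_{1/5})}\le C\big(\|u\|^2_{H^1(B_{1/2})}+\|\pi\|_{L^1(B_{1/2})}\big).
\]
\end{Lemma}

\begin{proof}
A cutoff and Bogovskii's operator give a divergence free $v\in H^1(\R^3)$ with $v=u$ in $B_{1/4}$ and $\|v\|_{H^1}\le C\|u\|_{H^1(B_{1/2})}$. By \cite{CLMS}, $\p_iv_j\p_jv_i$ belongs to the Hardy space $\mathcal H^1(\R^3)$, with norm at most $C\|\na v\|_{L^2}^2$. Hence $\pi_1=R_iR_j(v_iv_j)$ satisfies
\[
\|\na^2\pi_1\|_{L^1}+\|\na\pi_1\|_{L^{3/2}}+\|\pi_1\|_{L^3}\le C\|v\|_{H^1}^2 .
\]
The difference $\pi-\pi_1$ is harmonic in $B_{1/4}$, so its $W^{2,1}(B_{1/5})$ norm is controlled by its $L^1(B_{1/4})$ norm.
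\end{proof}

Local boundedness for equations with a divergence free drift is well known; see for example Q.~S.~Zhang \cite{Zh}. We need the dependence of the constant on the drift.

\begin{Lemma}\label{lem:moser}
Let $b$, $f$ and $\na f$ be bounded in $Q_1$. Suppose that $\dv b=0$ and $\p_tf+b\cdot\na f-\Delta f=g\in L^1_tL^\infty_x(Q_1)$. Then
\[
\|f\|_{L^\infty(Q_{1/2})}\le C\big(1+\|b\|_{L^3(Q_1)}\big)^{15/2}\|f\|_{L^2(Q_1)}+\|g\|_{L^1_tL^\infty_x(Q_1)} .
\]
\end{Lemma}

\begin{proof}
For either sign, $w=\big(\pm f-\int_{-1}^t\|g(s)\|_{L^\infty}ds\big)_+$ is a subsolution of the homogeneous equation, and $w\le|f|$. Put $\beta=1+\|b\|_{L^3}$. Let $\frac12\le r<R\le1$, and let $\zeta$ be a cutoff between $Q_r$ and $Q_R$. We test with $w^{2m-1}\zeta^2$, $m\ge1$. As $\dv b=0$, the drift enters only through $\int|b|w^{2m}|\na\zeta|$. The parabolic Sobolev inequality then gives
\[
\|w^m\|^2_{L^{10/3}(Q_r)}\le C\beta(R-r)^{-2}\|w^m\|^2_{L^3(Q_R)},
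\]
with $C$ independent of $m$. We iterate with $m_j=(10/9)^j$, for which $\sum_j(2m_j)^{-1}=5$. This gives
\[
\sup_{Q_r}w\le\frac{C\beta^5}{(R-r)^{10}}\|w\|_{L^3(Q_R)}\le\frac12\sup_{Q_R}w+\frac{C\beta^{15/2}}{(R-r)^{15}}\|w\|_{L^2(Q_1)} .
\]
The usual iteration over radii removes the first term on the right.
\end{proof}

\end{document}
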